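# SHARP POPULATION THRESHOLDS FOR GEOMETRIC ERGODICITY OF DIFFERENTIAL EVOLUTION MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We determine when ter Braak's differential evolution sampler converges geometrically fast for a Gaussian target. It does so exactly when the number of walkers exceeds a threshold that depends only on the dimension $d$ and the step factor $\gamma$. If $\gamma\sqrt d\to c\in(0,2)$, the threshold is asymptotic to $d/(1-c^2/4)$. For the standard tuning this is about $3.425\,d$, so populations of size $2d$ and $3d$ fail in high dimension. For every smooth strongly log-concave target we give a population size that ensures geometric ergodicity, together with a polynomial bound on the spectral gap. For some log-concave targets no population is large enough. The proofs reduce a drift condition to a packing problem, and show that the Welch bound is asymptotically attained in real space at every redundancy.

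**1. Introduction.** Let $\pi$ be a probability measure on $\mathbf R^d$ with density proportional to $e^{-U}$. The differential evolution Markov chain (DE-MC) of ter Braak [13] samples from $\pi$ by moving a population $x=(x_1,\dots,x_N)$ of points of $\mathbf R^d$, called walkers. To *update* walker $i$, choose uniformly an ordered pair $(j,k)$ of distinct indices different from $i$, draw a standard Gaussian vector $\xi$, and propose

$$(1)\qquad x_i'=x_i+\gamma(x_j-x_k)+b\xi .$$

The proposal is accepted with probability $\min(1,e^{U(x_i)-U(x_i')})$. The increment in (1) is symmetric and does not depend on $x_i$, so each update is reversible with respect to $\Pi=\pi^{\otimes N}$.

Let $P$ be the kernel of one *sweep* of $N$ updates. The walkers may be taken in the order $1,\dots,N$, as in [13], or chosen independently and uniformly. Theorems 1.1–1.3 hold for both conventions. We call $P$ *geometrically ergodic* if there is $\rho<1$ such that $\sup_t\rho^{-t}\|P^t(x,\cdot)-\Pi\|_{\rm TV}<\infty$ for $\Pi$-almost every $x$.

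The differences $x_j-x_k$ adapt the proposal to the scale and orientation of the target. For this reason DE-MC and its descendants [14, 15] are widely used. Ergodicity was shown in [13]. To our knowledge, whether the convergence is geometric has remained open, even for a Gaussian target.

The first of the following conditions is always in force. The second is imposed where stated.

(A1) *Parameters.* We have $N\ge4$, $\gamma>0$ and $b>0$, and $U$ is continuous.

(A2) *Curvature.* The function $U$ is $C^2$, and $mI\le\nabla^2U\le MI$ for some $0<m\le M<\infty$. We write $\kappa=M/m$.

Under (A2) we normalize so that $U$ has its minimum at the origin and $U(0)=0$.

THEOREM 1.1. *Assume* (A1) *and* (A2), *and let $N>N_0$, where $N_0=N_0(d,\gamma,\kappa)$ is given in Section* 2.1. *Then there are $s>0$, $\rho<1$ and $C<\infty$ such that, with $V(x)=\exp(s\sum_iU(x_i))$,*

$$(2)\qquad \sup_{|g|\le V}\Big|P^tg(x)-\int g\,d\Pi\Big|\le CV(x)\rho^t$$

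*for all $x$ and all $t\ge0$. In particular, $P$ is geometrically ergodic.*

Section 4 contains the proof. Under the same hypotheses, and for small $b$, Section 6 gives a polynomial lower bound on the spectral gap.

A condition on $N$ is necessary. Say that $P$ is *at best polynomially ergodic* if there is $a<\infty$ with the following property: whenever the initial law $\nu$ has bounded support and bounded density with respect to $\Pi$,

$$(3)\qquad \|\nu P^t-\Pi\|_{\rm TV}\ge t^{-a}\qquad\text{for all large }t.$$

This excludes geometric ergodicity. Indeed, we could otherwise take for $\nu$ the normalized restriction of $\Pi$ to a bounded set on which the geometric bound is uniform.

THEOREM 1.2. *Assume* (A1), *let $\pi$ be a nondegenerate Gaussian measure, and let $L(d,\gamma)$ be the integer defined in Section* 2.2.

(i) *If $N>L(d,\gamma)$, then* (2) *holds.*

(ii) *If $N\le L(d,\gamma)$, then $P$ is at best polynomially ergodic.*

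(iii) *If $d\to\infty$ and $\gamma\sqrt d\to c\in(0,\infty)$, then*

$$\frac{L(d,\gamma)}d\longrightarrow\begin{cases}(1-c^2/4)^{-1},&c<2,\\ \infty,&c\ge2.\end{cases}$$

The threshold depends neither on $b$ nor on the covariance of $\pi$. The tuning recommended in [13] is $\gamma=2.38/\sqrt{2d}$, for which the limit in (iii) is $3.425\ldots$. With this tuning and $d$ large, the sampler is geometrically ergodic for $N=4d$, but not for $N=2d$ or $N=3d$.

Strong convexity cannot be replaced by convexity in Theorem 1.1.

THEOREM 1.3. *For every $d\ge4$ there is a smooth convex $U$ on $\mathbf R^d$, with bounded Hessian and $\int e^{-U}<\infty$, such that $P$ is at best polynomially ergodic for every $N\ge4$, $\gamma>0$ and $b>0$.*

Theorems 1.2 and 1.3 are proved in Section 5. Earlier work is discussed in Section 7, and Section 8 treats the standard tuning in finite dimension.

All three theorems rest on one notion. Call $(x_1,\dots,x_N)$ *locked* for $U$ if

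$$(4)\qquad U\big(x_i+\gamma(x_j-x_k)\big)>U(x_i)\qquad\text{for all distinct }i,j,k.$$

If $U$ is homogeneous, a large multiple of a locked configuration rejects almost every proposal. If (A2) holds and no configuration is locked, then every distant configuration has a proposal that lowers $U$ substantially, and this yields a drift condition. The main work, done in Section 3, is to find how many points a locked configuration can have.

**2. Formulas for $N_0$ and $L$.**

2.1. *Formula for Theorem* 1.1. Put

$$\theta=2\gamma\kappa,\qquad \Lambda=(\kappa+\theta+2)^2,\qquad D_k=\binom{d+k-1}{k}.$$

Then $N_0$ is the least of the number $3(15\Lambda)^{d^2}$ and the numbers $4D_k$ for which $k\ge1$ and $D_k\theta^{2k}\le1/2$.

Suppose that $\gamma=c/\sqrt d$. If $8c^2\kappa^2\le1$, we may take $k=1$, and so $N_0\le4d$. In general let $k=\lceil44c^2\kappa^2\rceil$. For $d\ge k$ we have $D_k\le(2ed/k)^k$, and hence $D_k\theta^{2k}\le(8ec^2\kappa^2/k)^k\le1/2$. Thus $N_0\le4d^k$, which is polynomial in $d$ for fixed $c$ and $\kappa$.

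2.2. *Formula for Theorem* 1.2. Let $L(d,\gamma)$ be the largest $N$ for which there are $x_1,\dots,x_N\in\mathbf R^d$ with

$$(5)\qquad |\langle x_i,x_j-x_k\rangle|<\frac\gamma2|x_j-x_k|^2\qquad\text{for all distinct }i,j,k.$$

This is condition (4) for $U(x)=|x|^2/2$. It is inherited by subconfigurations. Theorem 3.1 shows that $L(d,\gamma)$ is finite.

**3. The size of locked configurations.** Our upper bounds use the following standard fact; see Welch [16] and Alon [1].

LEMMA 3.1. *Let $G$ be a real $n\times n$ matrix of rank at most $D$, with $G_{ii}=1$ and $|G_{ij}|\le\varepsilon$ for $i\ne j$. Then $n\le D(1+(n-1)\varepsilon^2)$.*

PROOF. The trace is at most the sum of the singular values, of which at most $D$ are nonzero. The Cauchy–Schwarz inequality gives $n^2\le D\sum_{i,j}G_{ij}^2$. $\square$

3.1. *General case.* Assume (A2). Call a configuration *balanced* if

$$(6)\qquad |\langle\nabla U(x_i),x_j-x_k\rangle|<\gamma M|x_j-x_k|^2\qquad\text{for all distinct }i,j,k.$$

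We shall often use the inequality

$$(7)\qquad U(y+u)\le U(y)+\langle\nabla U(y),u\rangle+\tfrac M2|u|^2.$$

Taking $u=\pm\gamma(x_j-x_k)$ shows that every locked configuration is balanced.

THEOREM 3.1. *Under* (A2), *a balanced configuration has fewer than $N_0$ points.*

PROOF. We may suppose that there are at least three points. By (6) they are distinct. Choose disjoint pairs of walkers, indexed by $s$. Let $v_s$ be the difference of the two points in pair $s$, and let $w_s$ be the corresponding difference of gradients. By (A2),

$$\langle w_s,v_s\rangle\ge m|v_s|^2,\qquad |w_s|\le M|v_s|.$$

The matrix

$$G_{st}=\frac{\langle w_s,v_t\rangle}{\langle w_t,v_t\rangle}$$

has unit diagonal and rank at most $d$. Applying (6) to both points of pair $s$, and separately applying the Cauchy–Schwarz inequality, gives

$$(8)\qquad |G_{st}|\le\min\big(\theta,\ \kappa|v_s|/|v_t|\big)\qquad(s\ne t).$$

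Suppose first that $D_k\theta^{2k}\le1/2$, and take $n=\lfloor N/2\rfloor$ pairs. The matrix with entries $(G_{st})^k$ factors through the $k$th symmetric power of $\mathbf R^d$, so its rank is at most $D_k$. Lemma 3.1 gives $n\le D_k+(n-1)/2$. Hence $N<4D_k$.

Now suppose that $N\ge3(15\Lambda)^{d^2}$. We choose pairs at decreasing scales. Let $S_0$ be the set of all the points. Given a set $S_s$ with at least three points and diameter $\delta$, let pair $s$ realize that diameter. The remaining points of $S_s$ can be covered by at most $(4\Lambda+1)^d$ balls of radius $\delta/(2\Lambda)$. Let $S_{s+1}$ consist of those in a most populated ball. Then

$$|S_{s+1}|\ge\frac{|S_s|}{3(4\Lambda+1)^d}\ge\frac{|S_s|}{(15\Lambda)^d}.$$

We obtain disjoint pairs indexed by $s=0,\dots,d$, with $|v_{s+1}|\le|v_s|/\Lambda$.

Put $\sigma=\sqrt\Lambda$. The matrix with entries $\sigma^{s-t}G_{st}$ is similar to $G$. By (8), its entries have modulus at most $\kappa\sigma^{-|s-t|}$ below the diagonal and at most $\theta\sigma^{-|s-t|}$ above it. In each row their moduli sum to at most $(\kappa+\theta)/(\sigma-1)<1$. This matrix is therefore strictly diagonally dominant and has rank $d+1$, a contradiction. $\square$

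3.2. *Gaussian case: upper bound.* To obtain the sharp constant we use almost all the walkers individually, and center each row of their Gram matrix.

THEOREM 3.2. *Put $\eta=\gamma(1+2\gamma)/2$. Suppose that $\eta<1/3$ and that $\varepsilon=\eta/(1-3\eta)$ satisfies $(d+1)\varepsilon^2<1$. Then*

$$(9)\qquad L(d,\gamma)\le2+\frac{d+1}{1-(d+1)\varepsilon^2}.$$

PROOF. Let $x_1,\dots,x_N$ satisfy (5), with $N\ge4$, and write $\Delta_{jk}=|x_j-x_k|^2$. For four distinct indices, (5) gives

$$(10)\qquad |\langle x_i-x_l,x_j-x_k\rangle|\le\gamma\Delta_{jk}.$$

Relabel so that $x_1,x_2$ is a closest pair and $|x_1|\le|x_2|$. Define

$$r_1=\Delta_{12}/2,\qquad r_j=\langle x_j-x_1,x_j-x_2\rangle\quad(j\ge3).$$

Since $\Delta_{j1}+\Delta_{j2}=2r_j+2r_1$, we have $r_j\ge r_1>0$ and $\Delta_{j1}+\Delta_{j2}\le4r_j$.

We claim that

$$(11)\qquad \Delta_{jk}\le(1+2\gamma)(r_j+r_k)\qquad\text{for distinct }j,k\ne2.$$

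For $j,k\ge3$, use the identity

$$\Delta_{jk}=r_j+r_k-\langle x_j-x_1,x_k-x_2\rangle-\langle x_j-x_2,x_k-x_1\rangle.$$

By (10), the last two terms contribute at most $\gamma(\Delta_{k2}+\Delta_{k1})\le4\gamma r_k$. By symmetry they also contribute at most $4\gamma r_j$. Averaging these bounds gives (11). For $k=1$, use instead

$$\Delta_{j1}=r_j+\langle x_j,x_2-x_1\rangle+\langle x_1,x_1-x_2\rangle.$$

The second term is at most $\gamma r_1$ by (5). The third equals $r_1+(|x_1|^2-|x_2|^2)/2$, which is at most $r_1$. This proves the claim.

Fix $i\ge3$. For $j\notin\{2,i\}$, consider the closed interval with center $\langle x_i,x_j\rangle$ and radius $\eta r_j$. By (5) and (11), any two of these intervals meet. They therefore have a common point $c_i$, and

$$(12)\qquad |\langle x_i,x_j\rangle-c_i|\le\eta r_j\qquad(j\notin\{2,i\}).$$

Using (5), (11) and (12), we find

$$\begin{aligned}|x_i|^2-c_i&=r_i+\langle x_2,x_i-x_1\rangle+\big(\langle x_i,x_1\rangle-c_i\big)\\&\ge r_i-\eta(r_i+r_1)-\eta r_1\ \ge\ (1-3\eta)r_i.\end{aligned}$$

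It follows that the matrix

$$G_{ij}=\frac{\langle x_i,x_j\rangle-c_i}{|x_j|^2-c_j}\qquad(3\le i,j\le N)$$

has unit diagonal, off-diagonal entries of modulus at most $\varepsilon$, and rank at most $d+1$. Lemma 3.1 gives (9). $\square$

3.3. *Gaussian case: lower bound.* Unit vectors whose pairwise inner products have modulus at most $\mu$ satisfy (5) as soon as

$$(13)\qquad 2\mu<\gamma(1-\mu).$$

For $\alpha d$ unit vectors in $\mathbf R^d$, Lemma 3.1 forces $d\mu^2\ge1-1/\alpha$. This is the asymptotic form of the Welch bound. We show that it can be approached at every redundancy $\alpha$.

THEOREM 3.3. *Let $\alpha>1$ and $\beta>1-1/\alpha$. For all sufficiently large $d$, there are at least $\alpha d$ unit vectors in $\mathbf R^d$ whose pairwise inner products have modulus at most $\sqrt{\beta/d}$.*

We need two classical results.

(F1) A Hadamard matrix of order $p+1$ exists for every prime $p\equiv3\pmod4$ (Paley [11]). By the prime number theorem for arithmetic progressions, for large real $t$ there is thus a Hadamard order $h\le t$ with $h\sim t$. The rows of such a matrix, divided by $\sqrt h$, form an orthonormal basis of $\mathbf R^h$ with entries $\pm h^{-1/2}$. We call it a *flat basis*.

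(F2) Let $\Gamma$ be a finite simple graph with $E\ge1$ edges. For every sufficiently large $v\equiv1\pmod{2E}$, the edges of the complete graph $K_v$ can be partitioned into copies of $\Gamma$ (Wilson [17]).

PROOF OF THEOREM 3.3. Choose a rational $a>\alpha$ with $1-1/a<\beta$. Then choose $\varepsilon\in(0,1)$ so small that

$$(14)\qquad (1-\varepsilon)^2a>\alpha,\qquad (1-\varepsilon)^{-4}(1-1/a)<\beta.$$

Write $a=n/\ell$ with $\ell$ even. The unit vectors

$$u_i=\sqrt{2/\ell}\,\big(\cos(2\pi is/n),\ \sin(2\pi is/n)\big)_{1\le s\le\ell/2},\qquad1\le i\le n,$$

in $\mathbf R^\ell$ satisfy $\sum_iu_iu_i^{\mathsf T}=aI$. Their inner products $g_{ij}=\langle u_i,u_j\rangle$ therefore satisfy $\sum_{j\ne i}g_{ij}^2=a-1$.

*Step* 1: *equalizing the nonzero inner products.* Let $t$ be large. To each set $S\subset\{1,\dots,n\}$ of size one or two we assign a Hadamard order $h_S$. Take $h_{\{i,j\}}\sim t/|g_{ij}|$ if $g_{ij}\ne0$, and $h_{\{i,j\}}=1$ otherwise. Since $\prod_{j\ne i}h_{\{i,j\}}=O(t^{n-1})$, (F1) then allows us to choose $h_{\{i\}}$ so that

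$$H_i:=\prod_{S\ni i}h_S\sim t^n.$$

Let $W=\bigotimes_S\mathbf R^{h_S}$, and fix a flat basis in each factor. Let $\mathcal B_i$ be the product basis of $W$ that uses the flat basis in the factors with $i\in S$ and the standard basis in the others.

For $i\ne j$, the inner product of an element of $\mathcal B_i$ with an element of $\mathcal B_j$ is either zero or has modulus

$$\prod_{S:\,|S\cap\{i,j\}|=1}h_S^{-1/2}=\frac{h_{\{i,j\}}}{\sqrt{H_iH_j}}.$$

Consider the unit vectors $u_i\otimes w$, where $1\le i\le n$ and $w\in\mathcal B_i$. Every nonzero inner product between two different members of this family has modulus $(1+o(1))t^{1-n}$. Fix $t$ so large that these moduli all lie in some interval $[(1-\varepsilon)\mu_0,\mu_0]$.

We now have $n'=n\dim W$ unit vectors in a space of dimension $n'/a$. Since each $\mathcal B_j$ is orthonormal, the squared inner products of any one vector with all the others still sum to $a-1$. Let $\Gamma$ be the graph on these vectors in which nonorthogonal pairs are adjacent. With $k=(a-1)/\mu_0^2$, every degree of $\Gamma$ lies in $[k,(1-\varepsilon)^{-2}k]$.

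*Step* 2: *combining copies.* Use (F2) to partition the edges of $K_v$ into copies of $\Gamma$. There are at most $v^2/(n'k)$ copies. Every vertex of $K_v$ belongs to at least

$$r=(1-\varepsilon)^2(v-1)/k$$

of them. Give each copy its own space of dimension $n'/a$, carrying the vectors of Step 1. The orthogonal sum of these spaces has dimension at most $v^2/(ak)$.

Choose a Hadamard order $h\le r$ with $h\sim r$ as $v\to\infty$. For each vertex $p$ of $K_v$, select $h$ copies that contain it. The vectors $e_{p,1},\dots,e_{p,h}$ assigned to $p$ in these copies are orthonormal. Using a flat basis, replace them by $h$ orthonormal vectors of the form

$$h^{-1/2}\sum_{s=1}^h\pm e_{p,s}.$$

Let $p\ne p'$. In a copy containing both vertices, their vectors are orthogonal unless $pp'$ is an edge of that copy. Only one copy has this edge. Hence the $vh$ new vectors have pairwise inner products of modulus at most $\mu_0/h$.

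Finally, take the largest $v$ allowed by (F2) with $v^2\le akd$. The construction then fits in $\mathbf R^d$, and $v^2\sim akd$. Thus

$$\frac{vh}d\to(1-\varepsilon)^2a,\qquad \frac{d\mu_0^2}{h^2}\to\frac{k\mu_0^2}{a(1-\varepsilon)^4}=\frac{1-1/a}{(1-\varepsilon)^4}.$$

The theorem follows from (14). $\square$

**4. Proof of Theorem 1.1.** We use the drift theorem in the form given by Baxendale ([3], Theorem 1.1); see also [10]. Suppose that a Markov kernel $P$ admits a set $S$, a probability measure $\nu$ with $\nu(S)>0$, a function $V\ge1$, and constants $\beta>0$ and $\lambda<1$ such that

$$(15)\qquad P(x,\cdot)\ge\beta\nu\ \ (x\in S),\qquad PV\le\lambda V\ \text{ off }S,\qquad\sup_SPV<\infty.$$

Then $P$ has a unique invariant probability measure, and (2) holds for that measure, with $C$ and $\rho$ computable from the constants in (15).

By Theorem 3.1, it is enough to prove the next result.

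PROPOSITION 4.1. *Assume* (A1) *and* (A2). *If no configuration of $N$ points is locked, then* (2) *holds.*

We first find a proposal that lowers $U$.

LEMMA 4.1. *Under the hypotheses of Proposition* 4.1, *for every $A>0$ there is $R>0$ with the following property. If $\max_i|x_i|>R$, then there are distinct $i,j,k$ and a unit vector $e$ such that the proposal* (1) *satisfies $U(x_i')\le U(x_i)-A$ whenever*

$$(16)\qquad \langle\xi,e\rangle\le-1,\qquad|\xi|\le2.$$

PROOF. Suppose first that three distinct walkers satisfy $|x_j-x_k|\le r$ and $|x_l|>R(r)$, where $R(r)$ is to be chosen. Order $j,k$ so that $\langle\nabla U(x_l),x_j-x_k\rangle\le0$, and let $e$ point along $\nabla U(x_l)$. Since $|\nabla U(x_l)|\ge m|x_l|$, (7) shows that under (16) the proposal for walker $l$ changes $U$ by at most

$$-bm|x_l|+\tfrac M2(\gamma r+2b)^2.$$

For a suitable $R(r)$ this is at most $-A$. We call this the *close-pair case*.

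In general, since $x$ is not locked, there are distinct $i,j,k$ such that $y=x_i+\gamma(x_j-x_k)$ satisfies $U(y)\le U(x_i)$. Let $e$ point along $\nabla U(y)$, or be arbitrary if this gradient vanishes. Strong convexity gives $|\nabla U(y)|^2\ge2mU(y)$. Under (16), therefore,

$$U(y+b\xi)\le U(y)-b\sqrt{2mU(y)}+2Mb^2.$$

The function $u\mapsto u-b\sqrt{2mu}$ is convex, so its maximum on $[0,U(x_i)]$ is attained at an endpoint. Consequently

$$U(x_i)-U(y+b\xi)\ge\min\Big(U(x_i),\,b\sqrt{2mU(x_i)}\Big)-2Mb^2.$$

There is $R_1>0$ such that this is at least $A$ whenever $|x_i|>R_1$.

It remains to treat $|x_i|\le R_1$. In this case $|y|\le\sqrt\kappa R_1$, so

$$|x_j-x_k|\le r_1:=(1+\sqrt\kappa)R_1/\gamma.$$

Let $h$ be a fourth index. If $|x_h|>R(r_1)$, we are in the close-pair case. Otherwise $|x_i-x_h|\le r_2:=R_1+R(r_1)$. Put $R=\max(r_2,R(r_2))$. Any walker of norm greater than $R$ differs from $i$ and $h$, so we are again in the close-pair case. $\square$

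PROOF OF PROPOSITION 4.1. We begin with two estimates for a single update, valid at every configuration.

The proposed increment $u$ is symmetric, and $|u|\ge b$ with probability at least $\mathbf P(\xi_1\ge1)>1/7$. By (A2), at least one of $U(x_i\pm u)$ is at least $U(x_i)+m|u|^2/2$. The update is therefore rejected with probability at least

$$q_0=(1-e^{-mb^2/2})/14.$$

Next, let $\delta$ be the change in $\sum_iU(x_i)$ caused by the update, with $\delta=0$ on rejection. For $0<s<1$ and $z\ge0$, convexity gives $e^{sz}-1\le s(e^z-1)$. Hence

$$(17)\qquad \mathbf Ee^{s\delta^+}\le1+\sup_{z\ge0}e^{-z}(e^{sz}-1)\le1+s.$$

Let $p_0>0$ be the probability of (16), which does not depend on $e$. Put

$$q=N^{-N-2}p_0q_0^{N-1}.$$

Define $s\in(0,1)$ by $(1+s)^N=1+q/4$. Apply Lemma 4.1 with $A=(\log2)/s$, and let $S=\{x:\max_i|x_i|\le R\}$.

Start a sweep at $x\notin S$, and let $\delta_1,\dots,\delta_N$ be the successive changes. Let $F$ be the event that the walkers are updated in the order $1,\dots,N$, that the walker supplied by Lemma 4.1 uses the specified pair and a noise satisfying (16), and that every other proposal is rejected. For either scanning convention, $\mathbf P(F)\ge q$.

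On $F$ we have $\sum_l\delta_l^+=0$ and $\sum_l\delta_l\le-A$. Thus, on the whole probability space,

$$\exp\Big(s\sum_l\delta_l\Big)\le\exp\Big(s\sum_l\delta_l^+\Big)-\tfrac12\mathbf 1_F.$$

Applying (17) successively gives

$$\frac{PV(x)}{V(x)}\le(1+s)^N-\frac q2=1-\frac q4\qquad(x\notin S).$$

Also $PV\le(1+s)^NV$ everywhere, so $PV$ is bounded on $S$.

Finally, consider the sweeps in which the walkers are updated in order and every proposal is accepted. Their contribution to $P(x,dy)$ has a jointly continuous, strictly positive density. This density is bounded below on the compact set $S\times S$. Hence (15) holds with $\nu$ the normalized Lebesgue measure on $S$. $\square$

**5. Proof of Theorems 1.2 and 1.3.** Both negative assertions come from the following estimate.

PROPOSITION 5.1. *Assume* (A1). *Let $H$ be continuous and positively homogeneous of degree $p\in\{1,2\}$, and suppose that $U-H$ is bounded. If some configuration of $N$ points is locked for $H$, then $P$ is at best polynomially ergodic.*

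PROOF. Let $z$ be locked for $H$. By continuity, there are a closed ball $B$ about $z$ in $(\mathbf R^d)^N$ and $\eta>0$ such that

$$H\big(y_i+\gamma(y_j-y_k)+u\big)-H(y_i)\ge\eta$$

for all $y\in B$, $|u|\le\eta$ and distinct $i,j,k$. In particular $0\notin B$, so the dilates $RB$ eventually leave every bounded set.

From a configuration in $RB$, an update is accepted with probability at most $\mathbf P(b|\xi|>\eta R)+Ce^{-\eta R^p}$. Hence there are $c_1,c_2>0$ such that, for large $R$,

$$\sup_{x\in RB}P(x,(RB)^c)\le e^{-c_1R^p},\qquad\Pi(RB)\ge e^{-c_2R^p}.$$

In stationarity, the probability of entering $RB$ in a given sweep equals that of leaving it. It is thus at most $e^{-c_1R^p}\Pi(RB)$.

Let $\nu\le W\Pi$ have bounded support. Then $\nu P^t\le W\Pi$ for all $t$, and $\nu(RB)=0$ for large $R$. Summing over the possible entrance times gives

$$\nu P^t(RB)\le tWe^{-c_1R^p}\Pi(RB).$$

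For large $t$, choose $R$ so that $e^{c_1R^p}=2tW$. Then

$$\|\nu P^t-\Pi\|_{\rm TV}\ge\tfrac12\Pi(RB)\ge\tfrac12(2tW)^{-c_2/c_1}.$$

This proves (3) for any $a>c_2/c_1$. $\square$

*Gaussian case.* After a translation, $U(x)=|\Sigma^{-1/2}x|^2/2$, where $\Sigma$ is the covariance of $\pi$. A configuration is locked for $U$ exactly when its image under $\Sigma^{-1/2}$ satisfies (5). Parts (i) and (ii) of Theorem 1.2 now follow from Propositions 4.1 and 5.1.

For (iii), let $\gamma\sqrt d\to c$. In Theorem 3.2 we have $(d+1)\varepsilon^2\to c^2/4$. So, for $c<2$,

$$\limsup\frac{L(d,\gamma)}d\le\frac1{1-c^2/4}.$$

Conversely, take any $\alpha>1$ with $1-1/\alpha<c^2/4$, and choose $\beta$ strictly between these two numbers. The vectors of Theorem 3.3 satisfy (13) for large $d$. Thus $\liminf L(d,\gamma)/d\ge\alpha$. Taking the supremum over $\alpha$ proves both cases of (iii). $\square$

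*Log-concave case.* Let $K\subset\mathbf R^4$ be the convex hull of the trigonometric moment curve

$$\phi(t)=(\cos t,\sin t,\cos2t,\sin2t).$$

A nonzero trigonometric polynomial of mean zero takes both signs, so the origin is interior to $K$. The gauge $H(x)=\inf\{r>0:x\in rK\}$ is therefore convex, Lipschitz, positively homogeneous of degree one, and bounded below by a positive multiple of $|x|$.

Take distinct $t_1,\dots,t_N\in[0,2\pi)$ and put $x_i=\phi(t_i)$. For distinct $i,j,k$ there is an affine function $f$ on $\mathbf R^4$ with

$$f(\phi(t))=\big(1-\cos(t-t_i)\big)\big(1-\cos(t-t_j)\big).$$

It is nonnegative on $K$, whereas

$$f\big(x_i+\gamma(x_j-x_k)\big)=-\gamma f(x_k)<0.$$

Hence $H(x_i+\gamma(x_j-x_k))>1\ge H(x_i)$. The configuration is locked for every $N$ and every $\gamma>0$.

For $d>4$, add to $H$ the Euclidean norm of the remaining coordinates, and place the walkers in $\mathbf R^4\times\{0\}$. Let $U$ be the convolution of $H$ with a smooth compactly supported probability density. Then $U$ is smooth and convex. Since $H$ is Lipschitz, both $U-H$ and $\nabla^2U$ are bounded. Proposition 5.1 proves Theorem 1.3. $\square$

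**6. A polynomial bound on the spectral gap.** The constants of Section 4 deteriorate at least exponentially in $N$. Reversibility gives a much better estimate. Let $Q$ be the kernel that updates one uniformly chosen walker, so that $P=Q^N$ for the random scan. Write $\mathcal E(f)=\langle f,(I-Q)f\rangle_{L^2(\Pi)}$.

THEOREM 6.1. *Assume* (A1), (A2), *$N>N_0$ and $b^2\le1/(2Md)$. There is an absolute constant $c>0$ such that, for all $f\in L^2(\Pi)$,*

$$\mathcal E(f)\ge c\,\frac{(mb^2)^3}{N^{11}}\operatorname{Var}_\Pi(f).$$

PROOF. In this proof $C$ denotes absolute constants, $\Pi(x)$ denotes the density of $\Pi$, and $\delta=mb^2$. We may assume that $\int f\,d\Pi=0$.

For a triple $\tau=(i,j,k)$ of distinct indices, let $x^\tau$ be the random configuration proposed in (1), and put

$$\mathcal E_\tau=\int\mathbf E\big[(f(x)-f(x^\tau))^2\min(\Pi(x),\Pi(x^\tau))\big]\,dx.$$

Then $\sum_\tau\mathcal E_\tau\le2N^3\mathcal E(f)$.

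Andrieu, Lee, Power and Wang ([2], Theorem 1) show that under (A2) the random walk Metropolis chain for $\pi$, with $N(0,\sigma^2I)$ increments and $\sigma^2\le1/(Md)$, has spectral gap at least an absolute constant times $m\sigma^2$. Apply this with $\sigma^2=2b^2$, and use the tensorization of variance. We obtain

$$(18)\qquad \|f\|^2\le\frac C\delta\sum_{i=1}^N\int\mathbf E\big[(f(x)-f(y))^2\min(\Pi(x),\Pi(y))\big]\,dx.$$

In the $i$th term, $y$ is obtained from $x$ by adding $b(\xi+\xi')$ to $x_i$, with $\xi,\xi'$ independent standard Gaussian vectors.

Let $a\ge1$ be chosen later, and define $r>0$ by $M\gamma^2r^2=a$. Let $B_i$ be the set of configurations in which the walkers other than $i$ are pairwise more than $r$ apart. Membership in $B_i$ does not depend on $x_i$. We split the $i$th integral in (18) accordingly.

*Outside $B_i$.* Choose $j,k\ne i$, measurably as a function of the other walkers, so that $v=x_j-x_k$ has $|v|\le r$. Let $\epsilon$ be an independent uniform sign, and obtain $z$ from $x$ by setting

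$$z_i=x_i+\epsilon\gamma v+b\xi=\frac{x_i+y_i}2+\epsilon\gamma v+\zeta,\qquad\zeta=\frac b2(\xi-\xi').$$

The pair $(\epsilon,\zeta)$ is symmetric and independent of $y$, and $\mathbf E|\zeta|^2=b^2d/2$. Given $x$ and $y$, it therefore has probability at least $1/4$ to satisfy

$$|\zeta|^2\le b^2d,\qquad\Big\langle\nabla U\Big(\frac{x_i+y_i}2\Big),\ \epsilon\gamma v+\zeta\Big\rangle\le0.$$

On this event, convexity and (7) give $\Pi(z)\ge e^{-a-1/2}\min(\Pi(x),\Pi(y))$.

Both $x\to z$ and $z\to y$ are proposals of the form (1), with noises $\xi$ and $\xi'$ respectively. For fixed $\epsilon$, $\xi$ and other walkers, the map $x_i\mapsto z_i$ is a translation. Since

$$(f(x)-f(y))^2\le2(f(x)-f(z))^2+2(f(z)-f(y))^2,$$

the integral over the complement of $B_i$ is at most $Ce^a\sum_{j,k}\mathcal E_{(i,j,k)}$.

*Inside $B_i$.* Here the integral is at most $4\int_{B_i}f^2\,d\Pi$. Since $N-1\ge N_0$, Theorem 3.1 shows that the walkers other than $i$ are not balanced. So there is a triple $\tau=(l,j,k)$ among them such that, with $v=x_j-x_k$,

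$$\langle\nabla U(x_l),v\rangle\le-\gamma M|v|^2,\qquad|v|>r.$$

By (7), $U(x_l+\gamma v)\le U(x_l)-a/2$. With probability at least $1/4$ we have $|\xi|^2\le2d$ and $\langle\nabla U(x_l+\gamma v),\xi\rangle\le0$. The noise then raises $U$ by at most $1/2$, so

$$\Pi(x)\le e^{(1-a)/2}\Pi(x^\tau)\le\Pi(x^\tau).$$

Now use $f(x)^2\le2(f(x)-f(x^\tau))^2+2f(x^\tau)^2$ on this event, and sum over the possible triples. For fixed $\tau$ and $\xi$, the map $x\mapsto x^\tau$ preserves Lebesgue measure. Hence

$$\int_{B_i}f^2\,d\Pi\le8\sum_\tau\mathcal E_\tau+8N^3e^{(1-a)/2}\|f\|^2.$$

Substituting both estimates into (18) gives, for an absolute constant $C_1\ge1$,

$$\|f\|^2\le\frac{C_1}\delta\Big[(e^aN^3+N^4)\,\mathcal E(f)+N^4e^{-a/2}\|f\|^2\Big].$$

Choose $a$ so that $e^{a/2}=2C_1N^4/\delta$. Then $a\ge1$, and the last term can be absorbed on the left. This leaves $\|f\|^2\le CN^{11}\delta^{-3}\mathcal E(f)$. $\square$

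We do not claim that these exponents are sharp. Nor do we know whether the dependence on $b$ can be removed.

**7. Relationship to existing results.**

7.1. *Metropolis algorithms.* Geometric ergodicity of the random walk Metropolis algorithm was studied by Roberts and Tweedie [12] and by Jarner and Hansen [9]. Fort, Moulines, Roberts and Rosenthal [5] treated componentwise updates. From this literature we take the use of a negative power of the density as a drift function, and the principle that holding probabilities near one prevent geometric ergodicity.

Those criteria concern a fixed increment law, and for a Gaussian target with Gaussian increments they apply at every step size. In DE-MC the increments grow with the spread of the population, which is what makes locking possible.

Proposals built from other walkers also appear in adaptive direction sampling [6] and in the stretch move of Goodman and Weare [8]. A stretch moves a walker along the line joining it to another walker. The direction in (1) does not involve the walker being moved, so our counterexamples do not apply to the stretch move.

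7.2. *Packings of lines.* Applying Lemma 3.1 to entrywise powers is the method of [1, 16]. Step 2 of Theorem 3.3 adapts the construction of equiangular tight frames from Steiner systems, due to Goethals and Seidel [7] and to Fickus, Mixon and Tremain [4]. With a fixed block size, that construction has an integer limiting redundancy. Step 1, together with decompositions into a general graph, gives every redundancy. This is what identifies the limit in Theorem 1.2(iii) for all $c$.

**8. Numerical examples.** Take the standard tuning $\gamma=2.38/\sqrt{2d}$ and a standard Gaussian target.

8.1. *Populations of size $2d$.* Let $q\equiv1\pmod4$ be a prime power. Paley's construction [11] gives a symmetric matrix $A$ of order $q+1$ with zero diagonal, other entries $\pm1$, and $A^2=qI$. Then $I+A/\sqrt q$ is the Gram matrix of $2d$ unit vectors in dimension $d=(q+1)/2$, with $\mu=q^{-1/2}$. Condition (13) becomes

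$$\frac{\sqrt q-1}{\sqrt{q+1}}>\frac2{2.38}=0.8403\ldots.$$

The left side increases with $q$ and equals $0.8485\ldots$ at $q=49$. Thus DE-MC with $N=2d$ already fails to be geometrically ergodic in dimensions $25$, $27$, $31$ and $37$, for every $b>0$.

These traps lie far in the tails. For $d=25$, with the walkers at distance $R$ from the origin, the resulting lower bound on the increase in $U$ under a noiseless proposal is about $0.00094R^2$. Theorem 1.2 concerns the long-time rate of convergence, and does not say that a typical short run will meet a trap.

8.2. *The upper bound.* Inequality (9) approaches its limit slowly. With the standard tuning it becomes informative at about $d=1300$. For $d=10^4$ we have $(d+1)\varepsilon^2<0.798$, so $N=5d$ walkers suffice. Finding $L(d,\gamma)$ in moderate dimensions remains open.
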